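# In every Polish group, null-additive sets are meager-additive

Claude

*Autonomous unpublished manuscript*

## §1. The definitions and the main theorems.

**1. Definition.** Throughout, $G$ is a Polish group. Apart from Haar measures, all measures are Borel probability measures.

(1) A measure $\mu$ on $G$ *tests* a universally measurable set $B$ if $\mu(gB)=0$ for every $g\in G$. A set is *null* (in full, left Haar null) if it lies in a Borel set which some measure tests.

(2) $X\subseteq G$ is *null-additive* if $XA$ is null whenever $A$ is null. It is *meager-additive* if $XM$ is meager whenever $M$ is meager.

(3) $X$ is *weakly null-additive* if for every null $A$ the set $XA$ lies in a universally measurable set which some measure tests.

In a locally compact group, Fubini's theorem shows that the null sets are the sets of Haar measure zero, and that the two kinds of null-additivity coincide. In an abelian group the null sets are the Haar null sets of Christensen [4], taken with Borel hulls.

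**2. Theorem.** In every Polish group, every null-additive set is meager-additive.

**3. Theorem.** If $G$ is not locally compact, then its null-additive sets are exactly its countable subsets.

**4. Theorem.** A weakly null-additive set $X\subseteq G$ is meager-additive in each of the following cases:

(a) $X$ is covered by countably many compact sets;

(b) $G$ has a non-discrete locally compact subgroup.

**5. Outline and discussion.** For the Cantor group, Theorem 2 is due to Shelah [9]. Weiss [13] related the additive sets of the Cantor group to those of the line. Zindulka [15], using [14], proved the theorem for finite products of copies of the Cantor group, the line and the circle. These extensions rest on Shelah's description of the null-additive subsets of the Cantor group. Theorem 2 assumes neither commutativity, nor local compactness, nor the existence of an invariant metric.

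Theorem 4 covers Christensen's original convention, under which hulls are universally measurable. There the analogue of Theorem 3 can fail: if $\mathrm{add}(\mathcal N)>\aleph_1$, every set of size $\aleph_1$ is weakly null-additive. Case (b) includes all nonzero separable Banach spaces, $S_\infty$, the unitary group of $\ell^2$ and the homeomorphism group of $[0,1]$.

In §2 we dispose of locally compact groups, following the plan of Lemmas 6–10 of [9]. The main work is in §§3–4. There we build one null set which is prepared for every measure that might test its product with $X$. Theorem 4 is proved in §5.

Several ideas come from elsewhere. Solecki [10], [11] placed translates of all compact sets far from one another in groups with an invariant metric. See Malicki [7] on the difficulties in other groups. Elekes and Vidnyánszky [5] put different null sets on such translates in order to rule out hulls. Our Lemma 19 is modelled on Carlson's use of Cohen reals [3], and the random radius in Lemma 17 is a device of [2].

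Two statements are not proved here. One is Theorem 4 with neither (a) nor (b). The other is Theorem 2, in all groups, for two-sided Haar null sets, where $\mu(gBh)=0$ is required for all $g,h$. For the latter see Remark 23. The one-sided notion is studied in [12]. Its null sets need not form an ideal, and we never assume that they do.

## §2. Slim sets and the locally compact case.

**6. Notation.** (1) Fix a compatible left-invariant metric $d$ on $G$. Metric terms refer to $d$ unless we say otherwise. Put $V_\epsilon=\{a:d(a,1)<\epsilon\}$, so that $AV_\epsilon$ is the open $\epsilon$-neighborhood of $A$. A set or sequence is *$\delta$-separated* if its members are at mutual distance $\ge\delta$, and *separated* if this holds for some $\delta>0$.

(2) If $d$ is complete let $\rho=d$. Otherwise let $\rho(a,b)=d(a,b)+d(a^{-1},b^{-1})$. In both cases $\rho$ is a complete compatible metric [1, 1.2.2].

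(3) Since $d(ak,bk)=d(k^{-1}b^{-1}ak,1)$, for every compact $K$ and $\epsilon>0$ there is a $\delta>0$ such that, for all $a,b\in G$ and $k\in K$,
$$d(a,b)<\delta\Rightarrow d(ak,bk)<\epsilon,\qquad d(a,b)\ge\epsilon\Rightarrow d(ak,bk)\ge\delta. \tag{U}$$
It follows that a product of two totally bounded sets is totally bounded.

(4) If $\nu$ tests $B$, so do its left translates and its normalized restrictions. Hence we may take $\nu$ to have compact support inside any given neighborhood of $1$.

(5) $\limsup_n N_n$ is the set of points which lie in infinitely many $N_n$.

**7. Definition.** $Y\subseteq G$ is *slim* if it has compact closure and there is an $f:\omega\to\omega$ with the following property. For every sequence of reals $\delta_n>0$, $Y$ is a countable union of sets each of which, for all large $n$, contains no $\delta_n$-separated set of $f(n)$ points.

This is a form of the tree condition of [9], and of strict measure zero [15].

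**8. Lemma.** If $Y$ is slim then $Y^{-1}$ is meager-additive.

*Proof.* Let $M$ be closed and nowhere dense. Given $r$ and a nonempty open $O$, there is a $\delta>0$ with this property: for all $y_1,\dots,y_r\in\overline Y$, some nonempty open $O'\subseteq O$ satisfies $y_tV_\delta O'\cap M=\emptyset$ for every $t$. Indeed, for one tuple pick $g\in O\setminus\bigcup_t y_t^{-1}M$. By continuity, some $\delta$ and some neighborhood $O'$ of $g$ serve all nearby tuples. Now use the compactness of $\overline Y^{\,r}$.

Let $O_0,O_1,\dots$ be a base of nonempty open sets. Choose $\delta_n$ which works for $r=f(n)$ and for each of $O_0,\dots,O_n$. Let $Y'$ be one of the pieces given by Definition 7. For large $n$ it is covered by at most $f(n)$ balls $yV_{\delta_n}$ with $y\in Y'$. So each $O_i$ has a nonempty open subset disjoint from $Y'^{-1}M$. Thus $Y'^{-1}M$ is nowhere dense. ∎

**9. Lemma.** Let $\nu$ be a measure on a compact metric space with a fixed countable base. Let $K$ be compact with $\nu(K)>0$, and let $N_n$ be open sets with $K\cap\limsup_nN_n=\emptyset$. Then there are a basic open set $I$ and an $m$ such that
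$$\nu(K\cap I)>0\quad\text{and}\quad \nu(K\cap I\cap N_n)=0\ \text{ for all } n\ge m.$$

*Proof.* The support $K'$ of $\nu{\restriction}K$ is the union of the closed sets $K'\setminus\bigcup_{n\ge m}N_n$. By Baire's theorem one of them contains a nonempty set $K'\cap I$. ∎

**10. Lemma.** Let $Y$ have compact closure and let $f:\omega\to\omega$. Suppose that for every sequence $\delta_n>0$ there are $\nu$ and $K$ as in Lemma 9, reals $\kappa_n\to0$, and open sets $N^y_n$ such that

(a) $K\cap\limsup_nN^y_n=\emptyset$ for every $y\in Y$;

(b) $\nu(\bigcup_{y\in S}N^y_n)\ge1-\kappa_n$ for every $\delta_n$-separated $S\subseteq Y$ with $f(n)$ points.

Then $Y$ is slim.

*Proof.* Split $Y$ according to the pair $(I,m)$ which Lemma 9 gives for $y$. If $n\ge m$ and $\kappa_n<\nu(K\cap I)$, the corresponding piece contains no $S$ as in (b). ∎

**11. Lemma.** If $G$ is locally compact, every weakly null-additive $X\subseteq G$ is meager-additive.

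*Proof.* We may assume that $G$ is not discrete and that $Y=X^{-1}$ is nonempty with compact closure. We show that $Y$ is slim, with $f(n)=4^n$. Let $\lambda$ be a left Haar measure, normalized so that $\lambda(L)=1$ for some compact $L$. Put $Q=\overline YL$.

Let $\langle\delta_n\rangle$ be given. Fix $n$, and write $\epsilon=2^{-n}$ and $r=4^n$. By (U) we can partition $Q$ into Borel cells $P_1,\dots,P_m$ so that $yl$ and $y'l$ lie in different cells whenever $y,y'\in\overline Y$, $d(y,y')\ge\delta_n$ and $l\in L$.

As $\lambda$ is atomless, $Q$ has an independent sequence of Borel subsets of relative measure $\epsilon$. Their indicators converge weak\* to $\epsilon 1_Q$, and the convergence is uniform on norm-compact subsets of $L^1(\lambda)$. We choose $R_1,\dots,R_m$ successively from this sequence. Put
$$w_j=\sum_{i\le j}1_{P_i\cap R_i}+\epsilon\sum_{i>j}1_{P_i},\qquad J_j(\bar y)=\int_L\prod_{t=1}^r\bigl(1-w_j(y_tl)\bigr)\,d\lambda(l).$$
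Let $\bar y\in\overline Y^{\,r}$ be $\delta_n$-separated. For each $l$, at most one $y_tl$ lies in $P_j$. Substituting $a=y_tl$ we get
$$J_{j-1}(\bar y)-J_j(\bar y)=\sum_{t=1}^r\int(1_{R_j}-\epsilon)\,h_{t,\bar y}\,d\lambda,$$
where
$$h_{t,\bar y}(a)=1_{P_j}(a)\,1_L(y_t^{-1}a)\prod_{u\ne t}\bigl(1-w_{j-1}(y_uy_t^{-1}a)\bigr).$$
Translation is continuous in $L^1$, so the functions $h_{t,\bar y}$, $\bar y\in\overline Y^{\,r}$, form a norm-compact set. Hence $R_j$ can be chosen so that $|J_j-J_{j-1}|\le\epsilon/m$ on all $\delta_n$-separated tuples, and so that $\lambda(P_j\cap R_j)\le\epsilon\lambda(P_j)+\epsilon/m$.

Enlarge $\bigcup_j(P_j\cap R_j)$ to an open set $W_n$ with $\lambda(W_n)\le2^{-n}(\lambda(Q)+2)$. For $\delta_n$-separated $\bar y$,
$$\lambda\Bigl(L\setminus\bigcup_ty_t^{-1}W_n\Bigr)\le J_m(\bar y)\le(1-2^{-n})^{4^n}+2^{-n},$$
and the right side tends to $0$.

The set $A=\limsup_nW_n$ is null, so $\lambda(XA)=0$. Take a compact $K\subseteq L\setminus XA$ of positive measure. Then $yK\cap A=\emptyset$ for $y\in Y$. Apply Lemma 10 with $\nu=\lambda{\restriction}L$ and $N^y_n=L\cap y^{-1}W_n$, and then Lemma 8. ∎

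## §3. Labelling translates of compact sets.

**12. Outline of the construction.** From here through Lemma 21, $G$ is not locally compact. We first find small left translations which carry a compact set away from any other compact set, and whose infinite products converge. With them we attach labels to points so that a label is constant on each left translate of a fixed compact set $C$, while every small compact set has a translate bearing any desired label. Finally, the label will specify which null set is used on that translate.

**13. Lemma.** There are $v^i_j\in G$, for $i,j<\omega$, such that

(a) $v^i_j\in V_{2^{-i}}$, and each sequence $\langle v^i_j:j<\omega\rangle$ is separated;

(b) whenever $i_0<i_1<\cdots$, the products $v^{i_0}_{j_0}\cdots v^{i_r}_{j_r}$ converge in $G$, whatever the $j_r$ are;

(c) if $d$ is not complete, each sequence $\langle(v^i_j)^{-1}:j<\omega\rangle$ is Cauchy.

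*Proof.* Suppose $d$ is complete. No $V_\epsilon$ is totally bounded, since otherwise its closure would be compact. So (a) can be arranged, and (b) follows from (a).

Otherwise let $\langle u_j\rangle$ be Cauchy and not convergent. It has no $\rho$-Cauchy subsequence, so after thinning it out we may assume that $\langle u_j^{-1}\rangle$ is separated. For fixed $m$ the sequence $\langle u_{m+j}^{-1}u_m:j<\omega\rangle$ is separated by (U), and its inverses form a Cauchy sequence. For large $m$ it lies in any prescribed $V_\epsilon$.

Choose such sequences by recursion on $i$. Let $\Pi_i$ consist of $1$ and all finite products as in (b) with $i_r<i$. Then $\Pi_i^{-1}$ is totally bounded, by 6(3). As left translations are isometries, there is an $\epsilon\le2^{-i}$ with $d(v^{-1}p^{-1},p^{-1})<2^{-i}$ for all $v\in V_\epsilon$ and $p\in\Pi_i$. Take the $v^i_j$ in this $V_\epsilon$. The products in (b) are then $\rho$-Cauchy. ∎

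Fix these elements, and a countable dense subgroup $D=\{q_0,q_1,\dots\}$ containing them. Say that $i$ *moves $L$ by $\epsilon$* if, for every compact $Q$, we have $d(v^i_jL,Q)\ge\epsilon$ for all large $j$. In that case $i$ moves every subset of $LV_\eta$ by $\epsilon-\eta$. Also, for compact $Y,Q$ and $z\in G$, we have $d(Yzv^i_jL,Q)\ge\epsilon$ for all large $j$, as one sees by considering $z^{-1}Y^{-1}Q$.

**14. Lemma.** Let $L,Q$ be compact, and let $\langle a_jl:j<\omega\rangle$ be $\theta$-separated for every $l\in L$. Then $d(a_jL,Q)\ge\theta/4$ for all large $j$. Consequently every $i$ moves every compact set by some positive amount.

*Proof.* For given $l$ and $q$, at most one $j$ has $d(a_jl,q)<\theta/2$. Apply this to finite $\theta/8$-nets in $L$ and $Q$. The last assertion follows from 13(a) and (U). ∎

**15. Lemma.** Let $Y,C$ be nonempty compact sets. There are a Borel set $Z$, Borel maps $\gamma:Z\to G$ and $\sigma:Z\to2^\omega$, and a neighborhood $V$ of $1$ such that

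(a) $\gamma$ and $\sigma$ are constant on $Z\cap hC$ for every $h\in G$;

(b) for every nonempty compact $L\subseteq V$ there is a continuous map $s\mapsto g_s$ from $2^\omega$ to $G$ such that $Yg_sL\subseteq Z$, and on $Yg_sL$ we have $\gamma=g_s$ and $\sigma=s$.

*Proof.* By (U), choose $0<\eta_k<2^{-k}$ so that if $d(a,bC^{-1}C)\ge2^{-k}$, then no left translate of $C$ meets both $aV_{\eta_k}$ and $bV_{\eta_k}$.

A *$k$-task* is a tuple $t=(k,z,i,F,k^+,\beta)$ in which $z\in D$, $F\subseteq D$ is finite and nonempty, $i$ moves $F$ by $2^{-k}$, $k^+<\omega$ and $\beta\in\{0,1\}$. We call $k^+$ its pointer and $\beta$ its bit.

For each $k$, list the $k$-tasks in a sequence. For each task in turn choose $g_t=zv^i_j$, with $j$ so large that
$$d(Yg_tF,\;Yg_{t'}F'C^{-1}C)\ge2^{-k}$$
for every earlier $k$-task $t'$, where $F'$ is the finite set of $t'$. Put $R_t=Yg_tFV_{\eta_k}$. For fixed $k$, no left translate of $C$ meets two of these open sets. In particular they are disjoint.

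Fix $k_0$ such that $0$ moves $\{1\}$ by $3\cdot2^{-k_0}$, and put $V=V_{2^{-k_0}}$. We read a point $a$ as follows. Given $k_r$, let $t_r$ be the $k_r$-task with $a\in R_{t_r}$, if there is one, and let $k_{r+1}$ be its pointer. Let $Z$ be the set of $a$ for which the reading never stops and $g_{t_r}$ converges. Let $\gamma(a)$ be this limit, and let $\sigma(a)$ be the sequence of bits of the $t_r$. These objects are Borel. By induction on $r$, two points of $Z\cap hC$ have the same $t_r$. This gives (a).

Now let $L\subseteq V$ be compact and nonempty. Starting with $i_0=0$ and $k_0$, use (U) and Lemma 14 to choose $i_0<i_1<\cdots$ and $k_1,k_2,\dots$ such that
$$i_r\text{ moves }L\text{ by }2^{1-k_r},\qquad V_{2^{1-i_{r+1}}}L\subseteq LV_{\eta_{k_r}/2}.$$
Let $F_r\subseteq D$ be finite and at Hausdorff distance $<\eta_{k_r}/2$ from $L$. Then $i_r$ moves $F_r$ by $2^{-k_r}$. For $s\in2^\omega$ put
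$$z_0=1,\qquad t_r=(k_r,z_r,i_r,F_r,k_{r+1},s(r)),\qquad z_{r+1}=g_{t_r}.$$
By 13(b) the limit $g_s=\lim_r z_r$ exists, and $d(g_s,z_{r+1})<2^{1-i_{r+1}}$. Since $z_{r+1}$ depends only on $s(0),\dots,s(r)$, the map $s\mapsto g_s$ is continuous. Moreover
$$Yg_sL\subseteq Yz_{r+1}LV_{\eta_{k_r}/2}\subseteq R_{t_r}.$$
So each point of $Yg_sL$ is read as $t_0,t_1,\dots$, which proves (b). ∎

**16. Definition.** Let $\Phi_0=\{1\}$ and $\Phi_{n+1}=\Phi_n\cup c_n\Phi_n$, where $c_n\notin\Phi_n\Phi_n^{-1}$ is so near $1$ that $\rho(c_n\phi,\phi)<2^{-n}$ for all $\phi\in\Phi_n$. Thus $|\Phi_n|=2^n$. The map
$$\xi\mapsto\lim_n c_n^{\xi(n)}\cdots c_1^{\xi(1)}c_0^{\xi(0)}$$
is continuous on $2^\omega$. Let $C$ be its range, and let $\mu$ be the image of the fair coin measure.

Put $E_n=\Phi_n^{-1}\Phi_n\setminus\{1\}$. This is a finite symmetric subset of $C^{-1}C$. Call $W$ *$n$-sparse* if $W\cap WE_n=\emptyset$. Left translates of $n$-sparse sets are $n$-sparse, and so are all sets of small enough diameter.

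An $n$-sparse set meets each $a\Phi_n$ at most once, and $\mu$ is an average of uniform measures on sets $a\Phi_n$. So $\mu(gW)\le2^{-n}$ for every $n$-sparse Borel $W$ and every $g$. Hence
$$\text{if each }W_n\text{ is Borel and }n\text{-sparse, then }\mu\text{ tests }\limsup_nW_n. \tag{1}$$

**17. Lemma.** For every $n$ there are a number $f(n)$ and a countable family $\mathcal W_n$ of open $n$-sparse sets with the following property. For every compact $Q$ and $\delta>0$ there are an $\eta>0$ and a random $W\in\mathcal W_n$, with finitely many possible values, such that every $\delta$-separated $S\subseteq Q$ with $f(n)$ points satisfies
$$\Pr\bigl(aV_\eta\subseteq W\text{ for some }a\in S\bigr)\ge1-2^{-n}.$$

*Proof.* Put $E^+=E_n\cup\{1\}$ and $p=|E^+|$. Choose $f(n)$ with $(1-2^{-p})^{f(n)/p^2}\le2^{-n-1}$.

Given $Q$ and $\delta$, take a rational $\theta>0$ so small that sets of diameter $\le4\theta$ are $n$-sparse, and that $d(a,a')\ge\delta$ implies $d(ae,a'e)>4\theta$ for $e\in E^+$. Cover $QE^+$ by balls $z_iV_\theta$, $i<m$, with $z_i\in D$. Let $M\ge2^{n+1}mpf(n)$, and choose $\tau$ uniformly from $\{\theta(1+q/M):q<M\}$. The cells
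$$P_i=\{a:d(a,z_i)<\tau,\text{ and }d(a,z_{i'})>\tau\text{ for all }i'<i\}$$
are open, disjoint and of diameter $\le4\theta$. Color them black or white by independent fair coins. Let $W$ be the set of $a$ such that $a$ is in a black cell and every $ae$, $e\in E_n$, is in a white cell. This set is open and $n$-sparse. As $Q$ and $\delta$ vary, only countably many sets arise. They form $\mathcal W_n$.

Call $b\in QE^+$ *safe* if $|d(b,z_i)-\tau|\ge\theta/(2M)$ for all $i$. Then $bV_{\theta/(2M)}$ lies in one cell. A given point is unsafe with probability at most $m/M$. So with probability at least $1-2^{-n-1}$ all points of $SE^+$ are safe. Choose $\eta$ so that $d(a,a')<\eta$ implies $d(ae,a'e)<\theta/(2M)$ for $e\in E^+$.

Fix a $\tau$ for which all points of $SE^+$ are safe. For $a\in S$, the cell of $a$ contains no point of $aE_n$. So with probability at least $2^{-p}$ the cells meeting $aE^+$ are colored in a way which makes $aV_\eta\subseteq W$. A cell contains at most one point of each $Se$. Hence each $a$ shares cells with at most $p^2$ members of $S$, itself included. We can therefore pick at least $f(n)/p^2$ members of $S$ which use disjoint sets of cells. Their events are independent, and all fail with probability at most $2^{-n-1}$. ∎

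**18. Definition.** List $\mathcal W_n$ as $\langle W_{n,j}:j<\omega\rangle$, with each member occurring infinitely often. For $\bar j\in\omega^\omega$ let $s(\bar j)=0^{j_0}10^{j_1}1\cdots\in 2^\omega$. Let $s(\bar j{\restriction}n)$ be $0^{j_0}1\cdots0^{j_{n-1}}1$ followed by zeros.

Given a nonempty compact $Y$, apply Lemma 15 to $Y$ and the set $C$ of Definition 16. Put
$$A_Y=\{a\in Z:\text{for some }\bar j,\ \sigma(a)=s(\bar j)\text{ and }a\in\limsup_nW_{n,j_n}\}.$$
Since $\bar j$ can be read off from $\sigma(a)$, this set is Borel. By 15(a) and (1), $\mu$ tests it.

For $L$ as in 15(b), write $g_{\bar j}$ for $g_{s(\bar j)}$ and $g_{\bar j\restriction n}$ for $g_{s(\bar j\restriction n)}$. We shall use two facts.

(A1) If $x^{-1}\in Y$, $l\in L$, and $x^{-1}g_{\bar j}l\in W_{n,j_n}$ for infinitely many $n$, then $g_{\bar j}l\in xA_Y$.

(A2) For every $\eta>0$ there is a $J$ such that $j_n\ge J$ implies $yg_{\bar j}l\in yg_{\bar j\restriction n}lV_\eta$ for all $y\in G$ and $l\in L$.

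(A1) is immediate from 15(b). For (A2), note that $s(\bar j)$ and $s(\bar j{\restriction}n)$ agree in their first $j_n$ places, and that $(s,l)\mapsto g_sl$ is uniformly continuous on $2^\omega\times L$.

## §4. The proof of Theorems 2 and 3.

**19. Lemma.** Let $T$ be a nonempty Polish space, $\nu$ a measure on a compact metric space $L$, and $X$ an uncountable set. Let $N^x_n\subseteq T\times L$ be open, for $x\in X$ and $n<\omega$. Suppose that for every uncountable $X'\subseteq X$, nonempty open $O\subseteq T$, $\kappa>0$ and $m$, there are $n\ge m$ and $p\in O$ with
$$\nu\Bigl(\bigcup_{x\in X'}(N^x_n)_p\Bigr)>1-\kappa. \tag{2}$$
Then no Borel set $B\subseteq T\times L$ with all sections $B_p$ of $\nu$-measure zero contains all the sets $\limsup_nN^x_n$.

*Proof.* First, for every Borel $B\subseteq T\times L$ and $\epsilon>0$ there is a Borel $U\supseteq B$ with open sections and with $\nu(U_p\setminus B_p)<\epsilon$ for all $p$. This is clear for open $B$, and it passes to countable unions. If $B=\bigcap_nB^n$, take $U^n$ for $B^n$ with error $\epsilon2^{-n-2}$. Then let $U_p=\bigcap_{n\le k}U^n_p$ for the least $k$ which makes the error less than $\epsilon$. So the assertion holds for all Borel sets.

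Suppose now that $B$ is a counterexample to the lemma. By the above there is a Borel set $K$, disjoint from $B$, whose sections are compact and of positive measure. By Lemma 9, for every $x$ and $p$ there are a basic open $I\subseteq L$, an $m$ and a rational $\kappa>0$ with
$$\nu(K_p\cap I)\ge\kappa,\qquad\nu(K_p\cap I\cap(N^x_n)_p)=0\ \text{ for all }n\ge m. \tag{3}$$
For fixed $x,I,m,\kappa$ this is a Borel condition on $p$. By Baire's theorem, for every $x$ there are $I,m,\kappa$ and a nonempty basic open $O$ such that (3) holds for comeager many $p\in O$. The same $I,m,\kappa,O$ serve all $x$ in some uncountable $X'$.

Take $n$ and $p$ as in (2). By inner regularity and compactness, (2) remains true with a finite $X''\subseteq X'$ in place of $X'$, throughout a neighborhood of $p$. Some point of that neighborhood satisfies (3) for all $x\in X''$. At that point (2) and (3) contradict each other. ∎

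**20. Lemma.** A null-additive set with compact closure is countable.

*Proof.* Suppose $X$ is an uncountable such set, and let $Y$ be the closure of $X^{-1}$. Let $\nu$ test a Borel set $B\supseteq XA_Y$. We may assume that the support $L$ of $\nu$ is a compact subset of the neighborhood $V$ of Lemma 15. Put $T=\omega^\omega$ and
$$N^x_n=\{(\bar j,l):x^{-1}g_{\bar j}l\in W_{n,j_n}\}.$$
The Borel set $\{(\bar j,l):g_{\bar j}l\in B\}$ has sections of $\nu$-measure zero. By (A1) it contains each $\limsup_nN^x_n$. So it suffices to verify the hypothesis of Lemma 19.

Given $X',O,\kappa,m$, choose $n\ge m$ with $2^{-n}<\kappa$, and $j_0,\dots,j_{n-1}$ such that all extensions of this sequence lie in $O$. This determines $g=g_{\bar j\restriction n}$. Take $S\subseteq X'^{-1}$ with $f(n)$ points. By (U) there is a $\delta$ such that all the sets $Sgl$, $l\in L$, are $\delta$-separated. Apply Lemma 17 to $Q=SgL$ and average over $l$. We obtain $\eta>0$ and $W\in\mathcal W_n$ with
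$$\nu\{l:yglV_\eta\subseteq W\text{ for some }y\in S\}\ge1-2^{-n}.$$
Choose $j_n$ as large as (A2) requires and with $W_{n,j_n}=W$. Every $\bar j$ which begins with $j_0,\dots,j_n$ satisfies (2). ∎

An uncountable set may meet every compact set in a countable set, so a second construction is needed.

**21. Lemma.** There are open $n$-sparse sets $W_n$ with the following property. If $Y\subseteq G$ has non-compact closure, $L$ is compact and $O$ is open and nonempty, then for every large $n$ there is a $g\in O$ with $gL\subseteq Y^{-1}W_n$.

*Proof.* We first construct $W_n$. Put
$$U_k=\{a:\rho(a,q_m)<2^{-n}\text{ for some }m<k\}.$$
A *task* is now a tuple $t=(z,i,F,k,\epsilon,j_0)$ in which $z\in D$, $F\subseteq D$ is finite and nonempty, $\epsilon>0$ is rational, $i$ moves $F$ by $2\epsilon$, $FV_{2^{-k}}$ is $n$-sparse, and $j_0<\omega$. List the tasks in a sequence. For each in turn choose $g_t=zv^i_j$, with $j\ge j_0$ so large that
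$$d(g_tF,\;g_{t'}F'E_n)\ge2\epsilon\quad\text{for every earlier task }t'=(z',i',F',k',\dots). \tag{4}$$
Put
$$R_t=(g_tFV_{2^{-k}}\cap U_k)\setminus\bigcup_{t'\text{ earlier}}\overline{R_{t'}}\,E_n,\qquad W_n=\bigcup_tR_t.$$
The set $W_n$ is open and, as $E_n$ is symmetric, $n$-sparse.

Let $Y,L,O$ be given. Since $Y$ is not totally bounded for $\rho$, it contains a sequence $\langle y_m\rangle$ of one of two kinds.

*Case 1: $\langle y_m\rangle$ is separated.* By (U), after shrinking $O$ we have a $\theta>0$ such that $\langle y_mgl:m<\omega\rangle$ is $\theta$-separated for all $g\in O$ and $l\in L$.

*Case 2: $d$ is not complete, and $\langle y_m^{-1}\rangle$ is $\theta$-separated for some $\theta>0$.*

Right translations preserve $d(a^{-1},b^{-1})$, and $E_n\subseteq C^{-1}C$. So by (U) every large $n$ satisfies
$$2^{-n}<\theta/10,\qquad \rho(a,b)\le2^{-n}\Rightarrow\rho(ae,be)<\theta/10\ \text{ for }e\in E_n. \tag{5}$$
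Fix such an $n\ge1$. Let $L'\subseteq L$ be nonempty and compact, of diameter less than $\min_{e\in E_n}d(e,1)$. We show that the open set $\{g\in O:gL'\subseteq Y^{-1}W_n\}$ is dense in $O$. Since $L$ is a finite union of such sets $L'$, this suffices.

Let $O'\subseteq O$ be open and let $g_1\in O'$. Choose $i$ so large that $g_1V_{2^{1-i}}\subseteq O'$ and
$$d(wl,l)<2^{-n-4}\quad\text{for }w\in V_{2^{1-i}},\ l\in L. \tag{6}$$
Write $v_j$ for $v^i_j$. Take a rational $\epsilon>0$ such that $i$ moves $L'$ by $3\epsilon$. Take $k_0\ge1$ such that $d(a,b)\le2^{-k_0}$ implies $d(ae,be)<\epsilon$ for $e\in E_n$.

We claim that there are $y\in Y$, $z\in D\cap yg_1V_{2^{-i}}$ and $j_0$ with
$$zv_jL'\cap\overline{U_{k_0}}\,E_n=\emptyset\quad\text{for all }j\ge j_0. \tag{7}$$
Let $\Gamma=\{q_m:m<k_0\}E_n$. By (5), every point of $\overline{U_{k_0}}E_n$ has $\rho$-distance $<\theta/10$ from this finite set.

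In Case 1, Lemma 14 gives an $m$ with $d(y_mg_1L,\Gamma)\ge\theta/4$. Take $y=y_m$ and any $z\in D\cap yg_1V_{2^{-i}}$. By (6), $d(zv_jL',\Gamma)>\theta/10$ for every $j$, and (7) follows.

In Case 2, choose $z_m\in D\cap y_mg_1V_{2^{-i}}$ with $d(z_m^{-1},g_1^{-1}y_m^{-1})<\theta/10$. Then $\langle z_m^{-1}\rangle$ is $4\theta/5$-separated. By 13(c) and (U), each sequence $\langle v_j^{-1}z_m^{-1}:j<\omega\rangle$ has a limit in the completion of $(G,d)$. These limits are again $4\theta/5$-separated. So for some $m$ the limit is at distance $>\theta/5$ from the compact set $L\Gamma^{-1}$. Take $y=y_m$ and $z=z_m$. For all large $j$, all $l\in L$ and all $h\in\Gamma$,
$$\rho(zv_jl,h)\ge d(l^{-1}v_j^{-1}z^{-1},h^{-1})=d(v_j^{-1}z^{-1},lh^{-1})>\theta/10.$$
Again (7) follows.

Consider next the set $\bigcup_jzv_jL'$. By (6) it is a finite union of sets of diameter $<2^{-n-2}$. If $d$ is not complete, its inverse is totally bounded, by 13(c) and 6(3). In either case it is a finite union of sets of $\rho$-diameter $<2^{-n-1}$. Hence it lies in $U_k$ for all large $k$.

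Fix such a $k$ for which also $2^{-k}<\epsilon$ and $L'V_{2^{1-k}}$ is $n$-sparse. Let $F\subseteq D$ be finite and at Hausdorff distance $<2^{-k}$ from $L'$. Then $t=(z,i,F,k,\epsilon,j_0)$ is a task, and
$$g_tL'\subseteq g_tFV_{2^{-k}}\cap U_k.$$

Let $t'$ be an earlier task. If $k'\le k_0$, then $g_tL'$ misses $\overline{R_{t'}}E_n$ by (7). If $k'>k_0$, every point of $\overline{R_{t'}}E_n$ is at distance $<\epsilon$ from $g_{t'}F'E_n$, and every point of $g_tL'$ is at distance $<\epsilon$ from $g_tF$. So the two sets are disjoint by (4).

Thus $g_tL'\subseteq R_t\subseteq W_n$. The point $g=y^{-1}g_t$ lies in $g_1V_{2^{1-i}}\subseteq O'$, and $gL'\subseteq Y^{-1}W_n$. ∎

**22. Proof of Theorems 3 and 2.** If $X$ is countable and a measure tests the Borel set $B$, then it tests the Borel set $XB$. So countable sets are null-additive.

Suppose $G$ is not locally compact and $X$ is null-additive and uncountable. By Lemma 20, no uncountable subset of $X$ has compact closure. Take the $W_n$ of Lemma 21 and put $A=\limsup_nW_n$, which is null by (1). Let $\nu$, with compact support $L$, test a Borel set $B\supseteq XA$. Put $T=G$ and
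$$N^x_n=\{(g,l)\in G\times L:gl\in xW_n\}.$$
Lemma 21, applied to $Y=X'^{-1}$, gives the hypothesis of Lemma 19. But $\{(g,l):gl\in B\}$ is Borel, has sections of $\nu$-measure zero, and contains each $\limsup_nN^x_n$. This contradiction proves Theorem 3.

Theorem 2 follows from Lemma 11 when $G$ is locally compact, and from Theorem 3 when it is not. ∎

**23. Remark.** The proof of Theorem 3 multiplies $X$ only by sets tested by the measure $\mu$ of Definition 16. If the center of $G$ is not discrete, the $c_n$ can be taken central. Then $\mu(gAh)=\mu(hgA)$, so these sets are Haar null in the two-sided sense. For such $G$, Theorems 2 and 3 therefore hold for two-sided Haar null sets as well.

## §5. The proof of Theorem 4.

By Lemma 11 we may again assume that $G$ is not locally compact.

**24. Proof of Theorem 4(a).** We may assume that $X$ is nonempty and that the closure $Y$ of $X^{-1}$ is compact. Let $\nu$ test a universally measurable set $B\supseteq XA_Y$, and let its support $L$ be a compact subset of the neighborhood $V$ of Lemma 15. We verify the hypothesis of Lemma 10 for $X^{-1}$, with the $f$ of Lemma 17.

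Let $\langle\delta_n\rangle$ be given, and put $Q=Y\{g_s:s\in2^\omega\}L$. By (U) there are $\delta'_n>0$ such that every $Sg_sl$, $l\in L$, is $\delta_n'$-separated when $S$ is $\delta_n$-separated. Apply Lemma 17 to $n$, $Q$ and $\delta'_n$, obtaining $\eta_n$ and a random set. Write this random set as $W_{n,j_n}$, where the random variable $j_n$ has finitely many values, all as large as (A2) requires for $\eta_n$. Make the $j_n$ independent. Their joint law $\Pr$ is a measure on a compact set $\Omega\subseteq\omega^\omega$.

For every $\bar j$ we have $\nu(g_{\bar j}^{-1}B)=0$. By Fubini's theorem there is an $l\in L$ with $\Pr(g_{\bar j}l\in B)=0$. Take a compact $K\subseteq\Omega$ of positive probability on which $g_{\bar j}l\notin B$. Put
$$N^y_n=\{\bar j\in\Omega:yg_{\bar j}l\in W_{n,j_n}\}.$$
Then (A1) gives 10(a).

For 10(b), condition on $j_0,\dots,j_{n-1}$. This fixes the $\delta'_n$-separated set $Sg_{\bar j\restriction n}l\subseteq Q$. With probability at least $1-2^{-n}$, some $y\in S$ has $yg_{\bar j\restriction n}lV_{\eta_n}\subseteq W_{n,j_n}$. By (A2), $\bar j\in N^y_n$ for that $y$. So $X^{-1}$ is slim, and Lemma 8 applies. ∎

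For (b) we use Rainwater's lemma [8, Lemma 9.4.3]. Let $\mathcal K$ be a nonempty weak\* compact convex set of measures on a compact metric space, and let $\nu$ be singular to every member of $\mathcal K$. Then $\nu$ is concentrated on an $F_\sigma$ set to which every member of $\mathcal K$ gives measure zero.

**25. Lemma.** Let $\mu$ be any measure carried by a compact set $C$. There is a Borel set $A_0$, tested by $\mu$, with the following property. If $B\supseteq A_0$ is universally measurable and is tested by some measure, then $\mu(g^{-1}B)<1$ for some $g$.

*Proof.* The function $P\mapsto\sup_g\mu(gP)$ is upper semicontinuous on the space of nonempty compact sets, because only $g\in CP^{-1}$ matter. So the compact sets tested by $\mu$ form a Borel family. Let $s\mapsto P_s$ be a Borel map of $2^\omega$ onto this family. Apply Lemma 15 to $Y=\{1\}$ and $C$, and put
$$A_0=\{a\in Z:\gamma(a)^{-1}a\in P_{\sigma(a)}\}.$$
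By 15(a), each $A_0\cap hC$ lies in one left translate of one $P_s$. So $\mu$ tests $A_0$.

Let $\nu$ test $B$ and have compact support $L\subseteq V$. If $P_s\subseteq L$ then $g_sP_s\subseteq A_0\subseteq B$, so $\nu(P_s)=0$.

Suppose $\mu(g^{-1}B)=1$ for all $g$. The convolutions $\tau*\mu$, where $\tau$ is a measure on $LC^{-1}$, form a weak\* compact convex set of measures on $LC^{-1}C$. They are all concentrated on $B$, while $\nu(B)=0$. Rainwater's lemma gives a compact $P\subseteq L$ with $\nu(P)>0$ and with $\mu(g^{-1}P)=0$ for all $g\in LC^{-1}$. For other $g$, the set $g^{-1}P$ misses $C$. So $P$ is one of the $P_s$, a contradiction. ∎

**26. Proof of Theorem 4(b).** By (a), it suffices to cover $X$ by countably many compact sets. After a left translation we may assume $1\in X$.

Let $H$ be a non-discrete locally compact subgroup. It is closed, so there is a Borel map $\pi$ which picks one point from each coset $aH$ [6, 12.17]. Write $a=\pi(a)h(a)$, with $h(a)\in H$. Let $\lambda$ be a left Haar measure on $H$, and let $\mu$ be its normalized restriction to a compact set $C\subseteq H$ of positive measure.

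There are open sets $R_{n,k}\subseteq H$ with $\lambda(R_{n,k})\le2^{-n}$ such that, for every $n$, every Borel $K'\subseteq C$ of positive measure and every compact $H'\subseteq H$,
$$\text{for all large }k,\quad\lambda(hK'\cap R_{n,k})>0\ \text{ for every }h\in H'. \tag{8}$$
To obtain them, partition $H$ into Borel sets $H_i$ of finite positive measure. In each $H_i$ take an independent sequence of sets of one positive measure $\le2^{-n-i-2}$, and let $R'_{n,k}$ be the union over $i$ of their $k$-th terms. As $k\to\infty$, the indicators of the $R'_{n,k}$ converge weak\* to an everywhere positive function. The convergence is uniform on the norm-compact set $\{1_{hK'}:h\in H'\}\subseteq L^1(\lambda)$, which gives (8). Now enlarge each $R'_{n,k}$ slightly to an open set.

Let $k_n(a)$ be the least $k$ with $\rho(\pi(a),q_k)<2^{-n}$, and put
$$A=\{a:h(a)\in\limsup_nR_{n,k_n(a)}\}.$$
This set is Borel. For every $y\in G$,
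$$y^{-1}A\cap H=\limsup_n\,h(y)^{-1}R_{n,k_n(y)},$$
so $\mu$ tests $A$. Take $A_0$ from Lemma 25. Then $A\cup A_0$ is null, so $X(A\cup A_0)$ lies in a universally measurable set $B$ which some measure tests. As $1\in X$, we have $A_0\subseteq B$. Hence there are $g\in G$ and a compact $K\subseteq C$ with $\mu(K)>0$ and $gK\cap B=\emptyset$.

For $y\in X^{-1}g$ we have $K\cap y^{-1}A=\emptyset$. Apply Lemma 9 to the sets $C\cap h(y)^{-1}R_{n,k_n(y)}$, obtaining a pair $(I,m)$. Split $X^{-1}g$ into countably many pieces on each of which $(I,m)$ is constant and $h(y)$ stays in a compact set. By (8) with $K'=K\cap I$, on such a piece $k_n(y)$ is bounded for every $n\ge m$. So $\pi(y)$ stays in a set which is totally bounded for $\rho$, and $y=\pi(y)h(y)$ stays in a compact set. Thus $X^{-1}g$, and with it $X$, is covered by countably many compact sets. ∎
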